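\documentclass[onecolumn,letterpaper]{revtex4}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\fp}[1]{\mathsf{#1}}

\begin{document}
\title{The ferromagnetic Potts model in a field on diamond hierarchical lattices: a rigorous phase diagram}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase diagram of the $q$-state ferromagnetic Potts model, with a field and an extra pair coupling acting on one state, is derived rigorously for all $q\ge3$ and all diamond hierarchical lattices. There are exactly three phases, bounded by two continuous surfaces. The boundary between the paramagnetic and ferromagnetic phases is analytic. Near it, the free energy is that of the zero-field $(q-1)$-state model, up to a smooth change of temperature and a smooth additive term. For the ordinary Potts model in an arbitrary field favoring $r$ states, there is no transition if $r=1$. If $r\ge2$ there is exactly one, and it is of $r$-state type however weak the field. The crossover exponent in a weak reverse field is obtained exactly. The cusp previously reported along the low-temperature zero-field line is shown to be absent.
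\end{abstract}

\maketitle

\section{Introduction}

A field that favors $r$ of the $q$ states of a Potts ferromagnet is expected to replace the $q$-state transition by an $r$-state one. On the square lattice this is supported by finite-size scaling and by partition-function zeros \cite{AX,KC}. Rigorous results in a field include correlation inequalities \cite{BBCK} and the analysis of mean-field and long-range models \cite{BCC}.

On diamond hierarchical lattices (DHL) the zero-field model is governed by a one-dimensional renormalization group (RG) map and is well understood \cite{DDI,dS}. The Ising model in a field has also been treated rigorously \cite{BZ,BLR}. For $q\ge3$, a field on one state leads to a three-dimensional map. Maps of this kind were explored within the Migdal--Kadanoff scheme for the three-component model and the Potts lattice gas \cite{KGYF,AB}.

Coutinho, Morgado, Curado and da Silva \cite{CMCS} considered the DHL Potts model with a field $H$ and a pair coupling $L$ on the state $0$. For $q=3$ and fractal dimension two, they traced a critical surface numerically. They found an Ising-like transition in strong reverse fields, and cusps on the surface, in particular along the low-temperature zero-field line. As explained below, their recursion is not exact in a finite field. The exact map appears in the work of De Simoi and Marmi \cite{DM,DS}, which concerns complex zeros. To my knowledge, its real phase diagram has not been established for any $q\ge3$.

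The present paper establishes it for all $q\ge3$ and all DHL. Two tools are used. One is a choice of coordinates in which the exact map preserves order. The other is a reduction of each nearly critical trajectory to a zero-field trajectory with fewer states.

Section~\ref{s2} defines the models and the RG map. Section~\ref{s3} states the results, and Section~\ref{s4} discusses them and their limits. The proofs are in the Appendices.

\section{The Hamiltonian and the method}\label{s2}

Fix integers $b,p\ge2$ and $q\ge3$, and put $N=bp$. Generation $0$ of the $(b,p)$-DHL is a bond joining two roots. Generation $n+1$ is obtained by replacing every bond by $p$ parallel chains of $b$ bonds. Generation $n$ has $N^n$ bonds, and its roots have degree $p^n$ and lie at distance $b^n$. The fractal dimension is $d_F=1+\ln p/\ln b$.

The spins take the values $0,\dots,q-1$, and
\begin{equation}
-\frac{\mathcal H}{k_BT}=\sum_{\langle i,j\rangle}\left[J\delta_{\sigma_i\sigma_j}+(J_0-J)\delta_{\sigma_i0}\delta_{\sigma_j0}\right]+\sum_i\ln w_{\sigma_i},
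\end{equation}
with $J>0$ and all $w_s>0$. Two families are studied.
\begin{description}
\item[Model A:] $w_0=e^h$ and $w_s=1$ for $s\ne0$. This is the model of Ref.~\cite{CMCS}, with $J=qK$, $J_0=q(K+L)$ and $h=qH$. It is ferromagnetic when $J_0>0$.
\item[Model B:] $J_0=J$, with arbitrary fields $\ln w_s$.
\end{description}

Let $M_n(s,s')$ be the partition function of generation $n$ with root spins $s,s'$, omitting the site weights of the roots. With $W=\mathrm{diag}(w_s)$, the step $M_n\mapsto M_{n+1}$ is exactly
\begin{equation}\label{RG}
\tilde M=(MW)^{b-1}M,\qquad M'(s,s')=\tilde M(s,s')^p .
\end{equation}
Tildes and primes will always refer to $\tilde M$ and $M'$.

The site field in (\ref{RG}) is not renormalized, because the generated fields stay on the bonds. In Ref.~\cite{CMCS}, the field $H'$ found on a root of a single cell is instead assigned to every surviving site. However, a site shared by $k$ cells acquires the field $H+k(H'-H)$, and $k$ varies over the lattice. That recursion is therefore an approximation in general.

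Write $\|M\|$ for the largest entry of $M$. Then $C^{-1}\|M\|^N\le\|M'\|\le C\|M\|^N$, where the lower bound comes from a chain alternating between two states. Hence the reduced free energy per bond, $f=\lim N^{-n}\ln Z_n$, exists and satisfies
\begin{equation}\label{f}
\left|f-N^{-n}\ln\|M_n\|\right|\le CN^{-n}.
\end{equation}
Here and below, $C$ and $\kappa$ denote positive constants that are locally uniform in the parameters.

Suppose the model is invariant under permutations of a set $S$ of $r$ states. For distinct $s,s'\in S$, put
\begin{equation}
d=M(s,s),\qquad g=M(s,s'),\qquad v=e^z=d/g-1 .
\end{equation}
For $r=1$ only $d$ is defined. The root-to-root correlation length in the disordered phase, and the interface tension in the ordered phase, are given by
\begin{equation}\label{xi}
\xi^{-1}=-\lim b^{-n}z_n,\qquad \tau=\lim p^{-n}z_n .
\end{equation}

\section{The $q$-state model on a $(b,p)$-DHL with fields}\label{s3}

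\subsection{The zero-field transformation and the fixed points}

For the zero-field $r$-state model, (\ref{RG}) reduces to $z'=\psi_r(z)$, where
\begin{equation}\label{psi}
\tilde v=\frac{r}{(1+r/v)^b-1},\qquad v'=(1+\tilde v)^p-1 .
\end{equation}
This map has one fixed point, $z_r^*=\ln(e^{J_r^*}-1)$, with multiplier $\lambda_r>1$. The value $z_r^*$ increases strictly with $r$. Denote the free energy, correlation length and tension of this model by $f_r(z)$, $\xi_r(z)$ and $\tau_r(z)$. Near $z_r^*$,
\begin{equation}\label{exp}
\xi_r\asymp(z_r^*-z)^{-\nu_r},\qquad \tau_r\asymp(z-z_r^*)^{(d_F-1)\nu_r},\qquad \nu_r=\frac{\ln b}{\ln\lambda_r},
\end{equation}
where $\asymp$ means that the ratio stays between two positive constants. These standard facts are rederived in Appendix~\ref{aA}.

Convergence of the flow will mean convergence of $M_n/\|M_n\|$. The fixed points needed are listed in Table~\ref{tab}.

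\begin{table}[h]
\begin{tabular}{|c|l|l|c|}\hline
 & matrix, up to a factor & description & nonzero eigenvalue\\ \hline
$\fp O$ & one nonzero entry, on the diagonal & polarized phase & none\\
$\fp P$ & $g=d$, zero outside $S\times S$ & $r$-state paramagnet & none\\
$\fp F$ & $g=0$, zero outside $S\times S$ & $r$-state ferromagnet & none\\
$\fp C$ & $z=z_r^*$, zero outside $S\times S$ & $r$-state transition & $\lambda_r$\\ \hline
$\fp I$ & all entries equal & infinite temperature & $p$\\
$\fp D$ & $\mathrm{diag}(e^{-hp(b-1)/(N-1)},1,\dots,1)$ & first-order transition & $N$\\ \hline
\end{tabular}
\caption{Fixed points of (\ref{RG}) at fixed $w$. The last two rows refer to Model A.}\label{tab}
\end{table}

A parameter point with limit $\fp C$ will be called a \emph{regular $r$-state critical point} if there is a $C^\infty$ function $\zeta$ of the parameters, defined near that point, with $\partial_J\zeta>0$ and the following properties.
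\begin{enumerate}
\item The flow converges to $\fp P$, $\fp C$ or $\fp F$ according as $\zeta<z_r^*$, $\zeta=z_r^*$ or $\zeta>z_r^*$.
\item The set $\zeta=z_r^*$ is a real-analytic hypersurface.
\item The difference $f-f_r(\zeta)$ is $C^\infty$. Moreover, $\xi=\xi_r(\zeta)$ where $\zeta<z_r^*$, and $\tau=\tau_r(\zeta)$ where $\zeta>z_r^*$.
\end{enumerate}
This is stronger than equality of exponents. The whole singular behavior, including any log-periodic amplitudes, is that of the zero-field model.

\subsection{Flow diagram and critical surfaces}

The first theorem describes the ferromagnetic region of Model A. In that model $S=\{1,\dots,q-1\}$ and $r=q-1$.

\begin{theorem}\label{T1}
There are continuous functions $0<J_-(J_0,h)\le J_+(J_0,h)<\infty$, defined for $J_0>0$ and $h\in\mathbb R$ and nondecreasing in both variables, such that the flow of Model A converges to
\[
\fp O\ \text{ if } J<J_-,\qquad \fp P\ \text{ if } J_-<J<J_+,\qquad \fp F\ \text{ if } J>J_+ .
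\]
The free energy is analytic in each of these three regions. Wherever $J_-<J_+$, the point $J=J_+$ is a regular $(q-1)$-state critical point. For each $h$, this case occurs for all sufficiently small $J_0$.
\end{theorem}

Let $\Sigma$ be the surface $J=J_-$. It contains the zero-field line $J_0=J$, $h=0$, because on that line symmetry excludes the limits $\fp O,\fp P,\fp C,\fp F$.

\begin{theorem}\label{T2}
The surface $\Sigma$ is analytic near every point of the zero-field line with $J\ne J_q^*$. If $J<J_q^*$, then $J_-<J_+$ nearby. If $J>J_q^*$, then $J_-=J_+$ nearby and $\partial_Jf$ jumps across $\Sigma$. For each $h$ and all sufficiently large $J_0$, the surface is likewise analytic, with $J_-=J_+$ and a jump of $\partial_Jf$.
\end{theorem}

For $L=0$ the description is complete, and it extends to any field.

\begin{theorem}\label{T3}
In Model B, let $S$ be the set of states of largest weight, and suppose $r=|S|<q$.

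(a) If $r=1$, the flow converges to $\fp O$ and $f$ is analytic for all $J>0$.

(b) If $r\ge2$, there is a unique $J_c(w)$ such that the limit is $\fp P$ for $J<J_c$ and $\fp F$ for $J>J_c$. The free energy is analytic for $J\ne J_c$, the point $J_c$ is a regular $r$-state critical point, and
\[
J_r^*<J_c(w)<J_q^* .
\]
In both cases the parameters are $J$ and the weights outside $S$.
\end{theorem}

The last theorem describes how the critical line reaches the zero-field transition.

\begin{theorem}\label{T4}
In Model A with $J_0=J$, as $h\to0^-$,
\begin{equation}
J_q^*-J_c(h)\asymp|h|^{\phi},\qquad \phi=\frac{\ln\lambda_q}{\ln\Lambda}<1 .
\end{equation}
Here $\Lambda$ is the larger root of
\begin{equation}\label{Lam}
\Lambda^2-p\left[1+\gamma R+\tfrac2q(R-1)(1-\gamma)\right]\Lambda+p^2\gamma R=0,
\end{equation}
where $\gamma=b\tilde v/v$ and $R=(1+\tilde v)^{p-1}$ are evaluated at the fixed point of $\psi_q$.
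\end{theorem}

\section{Discussion and conclusions}\label{s4}

For the case $q=3$, $b=p=2$ examined in Ref.~\cite{CMCS}, the theorems give the following picture.
\begin{description}
\item[(a)] The Ising transition does not need a strong field. At $L=0$ it occurs exactly once for every $H<0$, with $3.3829\ldots<e^{3K_c}<4$. For $H>0$ there is no transition.
\item[(b)] The boundary of the ferromagnetic phase has no cusp along $H=L=0$, $e^{3K}>4$. It is an analytic first-order surface there. It is also analytic everywhere off $\Sigma$. The same holds in the transmissivity variables of Ref.~\cite{CMCS}, which are analytic coordinates.
\item[(c)] At the Potts point $v=3$ and $\tilde v=1$, so that
\[
\lambda_3=\frac{16}9,\qquad \Lambda=\frac{23+\sqrt{97}}9\approx3.650,\qquad \phi\approx0.444 .
\]
The recursion of Ref.~\cite{CMCS} gives $2.269$ for this leading eigenvalue.
\end{description}

Two questions about Model A are not settled here. First, the trajectories inside $\Sigma$ are classified only in the regions covered by Theorem~\ref{T2}, so the multicritical lines on $\Sigma$ are not determined. Second, for $J_0\le0$, outside the ferromagnetic region, Appendix~\ref{aB} shows that the limit is always $\fp P$, $\fp C$ or $\fp F$, but not that the critical coupling is unique.

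The proofs exploit the unbounded coordination numbers of the DHL, which suppress the unfavored states faster than exponentially in $n$. They do not carry over to Bravais lattices.

\appendix

\section{Reduction to a zero-field model}\label{aA}

The stable manifold theorem will be used in the following form. Let an analytic map have a fixed point with one simple eigenvalue of modulus greater than $1$, all the others having modulus less than $1$ (zero is allowed). Then the points whose orbits stay near the fixed point form an analytic hypersurface, tangent to the stable subspace. Orbits in this hypersurface converge geometrically, and tangent vectors to it are contracted geometrically. The hypersurface depends analytically on parameters. Irwin's proof by the implicit function theorem \cite{Ir} gives this version.

\subsection{The zero-field map}

For $k\ge2$ and $u>0$, let $Q_k(u)=ku(1+u)^{k-1}/[(1+u)^k-1]$. This is the mean of a binomial variable conditioned to be positive, so $Q_k>1$. From (\ref{psi}),
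\[
\psi_r'(z)=Q_b(r/v)\,Q_p(\tilde v).
\]
This rational function of $v$ tends to $b$ as $v\to0$ and to $p$ as $v\to\infty$. Hence $\inf\psi_r'>1$, and every derivative of $\psi_r$ is bounded. There is thus one fixed point, and all other orbits tend to $\pm\infty$. Since $\tilde v$ decreases strictly with $r$, the fixed point increases strictly with $r$.

The differences $\psi_r(z)-bz$ and $\psi_r(z)-pz$ are bounded as $z\to-\infty$ and $z\to+\infty$, respectively. So the limits (\ref{xi}) exist, and they are positive and continuous on their respective sides of $z_r^*$. They satisfy $\xi_r\circ\psi_r=\xi_r/b$ and $\tau_r\circ\psi_r=p\tau_r$. An orbit leaves a fixed neighborhood of $z_r^*$ after $-\ln|z-z_r^*|/\ln\lambda_r+O(1)$ steps, which gives (\ref{exp}).

\subsection{The reduction lemma}

Let $M_0$ be symmetric, with positive entries, and invariant under permutations of $S$, where $r=|S|<q$. Assume $d_0>g_0$ if $r\ge2$. Normalize the weights so that $w_s=1$ on $S$. Let $M_0$ and $w$ depend analytically on some parameters.

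For distinct $s,s'\in S$, the vector $\delta_s-\delta_{s'}$ is an eigenvector of both $M$ and $W$. Therefore
\begin{equation}\label{gap}
\tilde d-\tilde g=(d-g)^b,\qquad\text{and consequently}\qquad z'<\psi_r(z).
\end{equation}
The inequality holds because chains that leave $S$ add positive terms to $\tilde g$.

Put $\epsilon_n=\max_{s\notin S,\,s'}M_n(s,s')/d_n$. Say that $S$ is \emph{selected} if $\epsilon_n\to0$.

\begin{lemma}\label{L1}
(i) There is $\epsilon_*>0$, depending only on $w$ and locally uniform in it, such that $S$ is selected as soon as some $\epsilon_n<\epsilon_*$. In particular, selection is an open condition.

(ii) If $S$ is selected, the limit is $\fp O$ for $r=1$, and one of $\fp P,\fp C,\fp F$ for $r\ge2$. Each of $\fp O,\fp P,\fp F$ is the limit on an open set of parameters, on which $f$ is analytic.

(iii) A point with limit $\fp C$ at which $\limsup_n\partial_Jz_n>0$ is a regular $r$-state critical point.
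\end{lemma}

\emph{Proof of (i).} If $\epsilon\le1$, then $\tilde d\ge d^b$ and $\tilde M(s,s')\le C\epsilon d^b$ for $s\notin S$. Thus $\epsilon'\le(C\epsilon)^p$.

\emph{Proof of (ii).} The limit for $r=1$ is immediate. For $r\ge2$, the ratio $\rho=g/d$ obeys $\rho_{n+1}=\chi(\rho_n)+O(\epsilon_n)$. Here $\chi$ is the increasing homeomorphism of $[0,1]$ conjugate to $\psi_r$. It moves points away from its interior fixed point $\rho^*$, by an amount bounded below on compact sets avoiding $0,\rho^*,1$. If $\rho_n\le\rho^*-\kappa$ infinitely often, this happens when the errors are arbitrarily small, and so $\rho_n\to0$. Likewise, $\rho_n\ge\rho^*+\kappa$ infinitely often implies $\rho_n\to1$. Otherwise $\rho_n\to\rho^*$.

The Jacobian of the normalized map vanishes at $\fp O,\fp P,\fp F$, by (\ref{gap}) and $b,p\ge2$. Each of these points therefore attracts a complex neighborhood, uniformly for nearby complex $w$. Put $U=p\ln(\tilde d/d^b)$. Then
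\begin{equation}\label{series}
f=\ln d_0+\sum_{n\ge0}N^{-n-1}U(M_n).
\end{equation}
The series converges uniformly on a complex neighborhood of the parameter point, so $f$ is analytic there.

\emph{Proof of (iii).} Normalize $d=1$, so that $g=\rho=1/(1+e^z)$. Write the entries outside $S\times S$ as $\rho u$, where $u$ is a vector. The quantities $\tilde d$, $\tilde g/\rho$ and $\tilde M(s,s')/\rho$, for $s\notin S$, are polynomials in $(\rho,u,w)$ with nonnegative coefficients. The first two are at least $1$, and the last vanishes at $u=0$. Also,
\[
\ln\tilde v=b\ln(1-\rho)-\ln\rho-\ln(\tilde g/\rho).
\]
All $z$-derivatives of $\rho$, $\ln\rho$ and $\ln(1-\rho)$ are bounded, as are all derivatives of the map $\ln\tilde v\mapsto z'$. Hence, uniformly for $z\in\mathbb R$ and $u$ with entries in $[0,1]$,
\begin{equation}\label{skew}
z'=\psi_r(z)+O(|u|),\qquad u'=O(|u|^2),\qquad U(z,u)=U(z,0)+O(|u|).
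\end{equation}
On the same set, every derivative of positive order of $z'$, $u'$ and $U$ with respect to $(z,u,w)$ is bounded.

At the given point $u_n\to0$. By (\ref{skew}), $u_n$ decays faster than any exponential, uniformly on a small ball of parameters around that point.

Call a sequence of functions on this ball \emph{tempered} if each $C^k$ norm grows at most exponentially in $n$. Call it \emph{negligible} if each $C^k$ norm decays faster than any exponential. By the chain rule, a composition of $O(n)$ maps with the derivative bounds above is tempered. By the interpolation inequality
\[
\|F\|_{C^k}\le C_k\|F\|_{C^0}^{1/2}\|F\|_{C^{2k}}^{1/2},
\]
a tempered sequence is negligible as soon as its $C^0$ norm decays faster than any exponential.

Put $\zeta_n=\psi_r^{-n}(z_n)$. The map $\psi_r^{-1}$ is a contraction with bounded derivatives. So $\zeta_n$ is tempered, and for large $j$ and $0\le n\le j$,
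\[
|\psi_r^n(\zeta_{j+1})-\psi_r^n(\zeta_j)|\le|z_{j+1}-\psi_r(z_j)|\le C|u_j| .
\]
Taking $n=0$ shows that $\zeta_{j+1}-\zeta_j$ is negligible. Thus $\zeta_j$ converges in every $C^k$ to a function $\zeta$. Summing over $j\ge n$ shows that
\begin{equation}\label{shadow}
z_n-\psi_r^n(\zeta)\quad\text{is negligible.}
\end{equation}
This gives property 1 and the identities for $\xi$ and $\tau$. It also makes $U(z_n,u_n)-U(\psi_r^n(\zeta),0)$ negligible. Subtracting the series (\ref{series}) for $f$ and for $f_r(\zeta)$ then proves that their difference is $C^\infty$.

At the given point $\zeta=z_r^*$, and (\ref{shadow}) gives $\partial_Jz_n=\lambda_r^n\partial_J\zeta+o(1)$. The hypothesis therefore forces $\partial_J\zeta>0$.

Finally, by (\ref{skew}) the only nonzero eigenvalue at $\fp C$ is $\lambda_r$. The local stable manifold is thus an analytic graph $z=\Gamma(u,w)$. Fix a large $n$. By (\ref{shadow}), the set $\zeta=z_r^*$ coincides near the given point with the set $z_n-\Gamma(u_n,w)=0$. The left side is analytic, and its $J$-derivative is $\lambda_r^n\partial_J\zeta+o(1)\ne0$. This proves property 2. \hfill$\square$

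\section{The phase diagram of Model A}\label{aB}

\subsection{An order-preserving form of the recursion}

Here $r=q-1$. For $s\in S$, put $a=M(0,0)$, $c=M(0,s)$ and $m=[d+(r-1)g]/r$. Use the coordinates
\[
X=(x,y,z),\qquad x=\ln(c/a),\qquad y=\ln(m/c),
\]
and let $\Delta=x+y=\ln(m/a)$. Vectors are ordered componentwise. The initial point is
\[
X_0=\left(-J_0,\ \ln\frac{e^J+r-1}{r},\ \ln(e^J-1)\right).
\]
It satisfies $x\le y$ when $J_0\ge0$. It is nondecreasing in $J$ and nonincreasing in $J_0$.

\begin{lemma}\label{L2}
The half-space $x\le y$ is invariant. On it, $\partial_hX'\le0$ and $\partial_hX'\neq0$. The Jacobian $\partial X'/\partial X$ is nonnegative, and its three central diagonals are strictly positive. If $X_0$ moves in the half-space with a nonzero velocity $\partial X_0\ge0$, at fixed $h$, then
\begin{equation}\label{grow}
\partial X_n>0\quad\text{and}\quad\partial\Delta_n\ge\kappa p^n\qquad(n\ge2).
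\end{equation}
\end{lemma}

\emph{Proof.} Merge the states of $S$, setting $\mu_i=1$ if $\sigma_i\in S$ and $\mu_i=0$ otherwise. Letting $MW$ act on vectors constant on $S$ shows that $\tilde a,\tilde c,\tilde m$ are the partition functions of a two-state chain of $b$ bonds, with ends $00$, $01$, $11$. Its site weights are $e^h$ and $r$, and its bond weights are $a,c,m$.

The product of the bond weights is $a^be^{xk_1+yk_2}$, where
\[
k_1=\sum_i\max(\mu_i,\mu_{i+1}),\qquad k_2=\sum_i\mu_i\mu_{i+1}.
\]
Both are increasing functions of $\mu$. With $k=(k_1,k_2)$,
\[
\nabla_{x,y}\tilde x=\langle k\rangle_{01}-\langle k\rangle_{00},\qquad
\nabla_{x,y}\tilde y=\langle k\rangle_{11}-\langle k\rangle_{01}.
\]

The condition $x\le y$ means $am\ge c^2$, so the chain is ferromagnetic. Raising an end spin therefore raises the chain stochastically. All four derivatives are then nonnegative, and the bond at the raised end makes each of them strictly positive. The same ordering gives $\partial_h\tilde x\le0$ and $\partial_h\tilde y\le0$. Since $k_1+k_2=\sum_i(\mu_i+\mu_{i+1})$, the raised spin alone contributes $1$ to this sum, so
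\begin{equation}\label{rows}
(\partial_x+\partial_y)\tilde x\ge1,\qquad(\partial_x+\partial_y)\tilde y\ge1 .
\end{equation}

The transmissivity $t=v/(v+r)=(d-g)/(rm)$ increases with $z$. By (\ref{gap}), $\tilde t=t^b\,r^{b-1}m^b/\tilde m$. Hence
\[
\partial_x\ln\tilde t=b-\langle k_1\rangle_{11}\ge0,\qquad
\partial_y\ln\tilde t=b-\langle k_2\rangle_{11}>0,\qquad
\partial_z\tilde t>0,\qquad\partial_h\tilde t<0 .
\]

In the parallel step, $z'$ increases with $\tilde v$, while $x'=p\tilde x$ and $y'=p\tilde y+G(\tilde v)$, where
\[
G(v)=\ln\frac{(1+v)^p+r-1}{r}-p\ln\left(1+\frac vr\right).
\]
One has $G(0)=0$ and
\[
G'(v)=\frac{p(r-1)[(1+v)^{p-1}-1]}{[(1+v)^p+r-1](v+r)}>0 .
\]
This proves the sign statements. Multiplicativity of determinants gives $\tilde a\tilde m\ge\tilde c^2$, and then $G\ge0$ gives $x'\le y'$.

A product of two such Jacobians is strictly positive, so $\partial X_n>0$ for $n\ge2$. By (\ref{rows}), $\min(\partial x_n,\partial y_n)$ grows by a factor of at least $p$ at each step. This proves (\ref{grow}). \hfill$\square$

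\subsection{Proof of Theorem~\ref{T1}}

We have $c^2\le am$ and $m\le d\le rm$. Lemma~\ref{L1}(i) therefore provides a constant $B$, depending only on $h$ and locally uniform in it, with the following property. If some $\Delta_n>B$, then $S$ is selected. If some $\Delta_n<-B$, then $\{0\}$ is selected. Conversely, these two selections imply $\Delta_n\to+\infty$ and $\Delta_n\to-\infty$, respectively.

Fix $J_0>0$ and $h$. For large $J$, the normalized $M_0$ is close to $\fp F$, so the limit is $\fp F$. For $J=0$ one has $d_n=g_n$, and $(x,y)$ evolves by the planar map $(x,y)\mapsto(p\tilde x,p\tilde y)$. This map fixes the origin. Its Jacobian is positive and obeys the bounds given by (\ref{rows}). Hence the orbit of $(-J_0,0)$ has $\Delta_n\to-\infty$. By continuity, $\{0\}$ is selected for small $J>0$.

By Lemma~\ref{L2}, the values of $J$ selecting $\{0\}$ form an open initial interval, and those selecting $S$ form an open final interval. Any remaining value has $|\Delta_n|\le B$ for all $n$. By (\ref{grow}) there is at most one such value, and by connectedness there is exactly one. Call it $J_-$.

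For $J>J_-$ the limit is $\fp P$, $\fp C$ or $\fp F$. By monotonicity and openness, the values with limit $\fp F$ form an interval $(J_+,\infty)$. At a point with limit $\fp C$, Lemma~\ref{L2} gives
\[
\partial_Jz_{n+1}\ge\frac{\partial z'}{\partial z}(X_n)\,\partial_Jz_n,\qquad
\frac{\partial z'}{\partial z}=Q_p(\tilde v)\,\frac{b(1-t)}{1-\tilde t}.
\]
Along the orbit, $t,\tilde t,\tilde v$ tend to their zero-field critical values, so this factor tends to $\lambda_r>1$. Thus $\partial_Jz_n\to\infty$, and the point is regular by Lemma~\ref{L1}(iii). In particular, slightly larger values of $J$ have limit $\fp F$, so the point must be $J_+$. It follows that the limit is $\fp P$ throughout $(J_-,J_+)$. If this interval is nonempty, openness excludes both $\fp P$ and $\fp F$ at $J_+$, so the limit there is $\fp C$.

Analyticity of $f$ follows from Lemma~\ref{L1}(ii), and monotonicity of $J_\pm$ from Lemma~\ref{L2}. Openness of the two selections makes $J_-$ continuous. Openness of the $\fp F$ region makes $J_+$ upper semicontinuous. Lower semicontinuity follows from openness of the $\fp P$ region where $J_+>J_-$, and from $J_+\ge J_-$ elsewhere.

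It remains to treat small $J_0$. If $J_0=0$ and $J>0$, then $G\ge0$ shows that $(x_n,y_n)$ dominates the planar orbit of $(0,y_0)$, with $y_0>0$. So $S$ is selected. By openness, $J_-\to0$ as $J_0\to0$. On the other hand, (\ref{gap}) gives $J_+\ge J_r^*$. \hfill$\square$

\emph{Remark on $J_0\le0$.} In this case $M_0(0,\cdot)\le M_0(s,\cdot)$ for $s\in S$. This inequality is preserved by (\ref{RG}), so $a_n\le c_n$. Changing a root from $0$ to $s$ multiplies the weight of a configuration by at least $e^{Jk}$, where $k$ counts its neighbors in state $s$. For $n\ge1$, each of the $p^n$ neighbors has degree two, so it is in state $s$ with probability at least $\kappa$. Jensen's inequality gives $d_n/c_n\ge e^{\kappa Jp^n}$. Hence $S$ is selected, and Lemma~\ref{L1}(ii) applies.

\subsection{Proof of Theorem~\ref{T2}}

\emph{Eigenvalues.} At $\fp I$, modulo constants, the linearized map sends $\delta M(s,s')$ to $p(\bar\delta_s+\bar\delta_{s'})$. Here $\bar\delta_s$ is the $w$-weighted mean of row $s$ of $\delta M$. The eigenvalues are therefore $p,0,0$.

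Near $\fp D$, use the coordinates $\ell=\ln(a/d)$, $c/d$ and $g/d$, and put $\eta=\max(c,g)/d$. If $a/d$ is bounded above and $\eta\le1$, then
\begin{equation}\label{eta}
\eta'\le(C\eta)^p .
\end{equation}
If $\ell$ is bounded, then also
\begin{equation}\label{ell}
\ell'=N\ell+hp(b-1)+O(\eta).
\end{equation}
The eigenvalues at $\fp D$ are therefore $N,0,0$.

\emph{Analyticity.} Suppose an orbit converges to $\fp I$ or $\fp D$, and let $\Phi=0$ be the local stable manifold, with $d\Phi\ne0$. For large $n$, $\Phi(M_n)=0$. If $\partial_J\Phi(M_n)$ vanished, the $J$-derivative of the orbit would be tangent to this manifold. Then $\partial_J\Delta_k$ would stay bounded as $k\to\infty$, contradicting (\ref{grow}).

So the equation $\Phi(M_n)=0$ defines $J$ locally as an analytic function of $(J_0,h)$. The corresponding orbits converge to $\fp I$ or $\fp D$, so this function is $J_-$. On the zero-field line, the limit is $\fp I$ for $J<J_q^*$ and $\fp D$ for $J>J_q^*$.

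\emph{The adjacent phases.} Near a point with limit $\fp I$, some $z_n$ is less than $z_r^*$. Then (\ref{gap}) excludes $\fp F$, so $J_-<J_+$.

For $J\ge J_-$, one has $\Delta_n\ge-B$, and hence $a_n/d_n\le e^B$, for all $n$. By (\ref{eta}), $\eta_n\to0$ as soon as one $\eta_n$ is small. This happens near any point with limit $\fp D$. It also happens when $J_0$ is large, because $\eta_0=e^{-J}\le e^{B-J_0}$. In both cases the limit for $J>J_-$ is $\fp F$, so $J_+=J_-$. At $J=J_-$ the sequence $\ell_n$ is bounded, and solving (\ref{ell}) backwards shows that the limit is $\fp D$.

\emph{The jump.} An eigenvalue equal to $N$ is the familiar signal of a first-order transition \cite{NN}. Here the jump can be proved as follows. Take a point with limit $\fp D$, and vary $J$ only.

The functions $N^{-n}\ln a_n$ and $N^{-n}\ln d_n$ are convex in $J$, with slopes in $[0,1]$. By (\ref{f}), they are at most $f+CN^{-n}$, and they tend to $f$ at $J_-$. Every limit point of their slopes at $J_-$ is therefore a subgradient of the convex function $f$. It suffices to show that the difference of the slopes, $N^{-n}\partial_J\ell_n$, has a nonzero limit.

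Write the stable manifold as $\Phi=\ell-\Gamma(c/d,g/d)=0$. Its invariance gives $\Phi(M')=\Psi(M)\Phi(M)$, with $\Psi$ analytic and $\Psi(\fp D)=N$. Along the orbit, for large $n$,
\[
\partial_J\Phi(M_{n+1})=\Psi(M_n)\,\partial_J\Phi(M_n).
\]
Since the orbit converges geometrically, $N^{-n}\partial_J\Phi(M_n)$ has a nonzero limit. The $J$-derivatives of $c_n/d_n$ and $g_n/d_n$ are at most $N^n\eta_n=o(N^n)$ in modulus. So $N^{-n}\partial_J\ell_n$ has the same limit. \hfill$\square$

\section{Arbitrary fields: proof of Theorem~\ref{T3}}

Normalize $\max_sw_s=1$, and put $v=e^J-1$ and $\Theta(k)=\sum_sw_s^k$. Give a set $\omega$ of open bonds the weight
\[
\pi(\omega)=v^{|\omega|}\prod_{\mathcal C}\Theta(|\mathcal C|),
\]
where the product runs over the clusters containing no root. The Fortuin--Kasteleyn expansion gives $d_n=\sum_\omega\pi(\omega)$. Let $\mathbb P=\pi/d_n$, and let $\mathcal A$ be the event that the roots are connected. For $r\ge2$, the same expansion gives $g_n=d_n\mathbb P(\mathcal A^c)$, so
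\[
e^{z_n}=\mathbb P(\mathcal A)/\mathbb P(\mathcal A^c).
\]

The monotonicity of such measures is due to Ref.~\cite{BBCK}, and it is quickly checked here. Given all other bonds, the odds that a bond is open are
\begin{itemize}
\item $v\,\Theta(k+l)/[\Theta(k)\Theta(l)]$, if it joins distinct rootless clusters of sizes $k$ and $l$;
\item $v/\Theta(l)$, if it joins a root cluster to a rootless cluster of size $l$;
\item $v$, otherwise.
\end{itemize}
The function $\Theta$ is log-convex, nonincreasing and at least $1$. Hence $\Theta(k+l)/\Theta(k)$ is nondecreasing in $k$, and it lies between $\Theta(l)/q$ and $1$. The odds are thus nondecreasing in $\omega$. They are also at least their zero-field values, which are $v/q$, $v/q$ and $v$.

By the FKG and Holley inequalities \cite[Ch.~2]{Gr}, increasing functions are positively correlated under $\mathbb P$. Moreover, $\mathbb P$ dominates both the zero-field measure and independent percolation of density $v/(v+q)$.

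For $n\ge1$, let $k(\omega)$ count the open bonds at the first root. Its cluster contains at least $k(\omega)$ nonroot sites. So, for $s\notin S$,
\[
\frac{M_n(s,s')}{d_n}\le\mathbb E\,w_s^{k(\omega)}\le\left[1-\frac{(1-w_s)v}{v+q}\right]^{p^n}\longrightarrow0 .
\]
Thus $S$ is selected for every $J>0$, and Lemma~\ref{L1}(ii) proves (a).

Now let $r\ge2$. The function $|\omega|-1_{\mathcal A}$ is increasing, so it is positively correlated with $1_{\mathcal A}$ (compare \cite[Sec.~2.5]{Gr}). Therefore
\begin{equation}\label{steep}
\frac{\partial z_n}{\partial\ln v}=\frac{\mathrm{Cov}(|\omega|,1_{\mathcal A})}{\mathrm{Var}(1_{\mathcal A})}\ge1 .
\end{equation}
For $J\le J_r^*$, (\ref{gap}) shows that the limit is $\fp P$. For $J\ge J_q^*$, domination of the zero-field measure gives $z_n\ge\psi_q^n(z_0)\ge z_q^*>z_r^*$, so the limit is $\fp F$.

Both conditions are open, so some $J_c\in(J_r^*,J_q^*)$ has limit $\fp C$. By (\ref{steep}), all smaller $J$ have limit $\fp P$ and all larger $J$ have limit $\fp F$. Lemma~\ref{L1}(ii) and (iii), with (\ref{steep}), complete the proof. \hfill$\square$

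\section{The crossover: proof of Theorem~\ref{T4}}

\emph{Growth of the perturbation.} Use the coordinates of Appendix~\ref{aB}. Let $X^*$ be the zero-field $q$-state critical point, let $A$ be the Jacobian there, and write $\lambda=\lambda_q$. By Lemma~\ref{L2}, $A$ is a primitive nonnegative matrix. Let $\Lambda$ be its Perron eigenvalue, with left eigenvector $\mathbf l>0$. The tangent to the zero-field line is an eigenvector with eigenvalue $\lambda$, and its components have both signs. Hence $\Lambda>\lambda$.

Let $\delta=J_q^*-J>0$ and $h<0$. Let $X_n^0$ be the orbit with the same $J$ and zero field. For a small fixed $\epsilon_0$, one has $|X_n^0-X^*|\asymp\delta\lambda^n$ as long as $\delta\lambda^n\le\epsilon_0$.

By Lemma~\ref{L2}, $V_n=X_n-X_n^0\ge0$. The vector $\mathbf e=-\partial_hX'$, taken at $X^*$ and $h=0$, is nonnegative and nonzero. Taylor's formula gives
\[
V_{n+1}=AV_n+|h|\mathbf e+O\big((\delta\lambda^n+|V_n|+|h|)(|V_n|+|h|)\big).
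\]
Put $Y_n=\mathbf l\cdot V_n+|h|\,\mathbf l\cdot\mathbf e/(\Lambda-1)$. Positivity gives $Y_n\asymp|V_n|+|h|$, and so
\[
Y_{n+1}=\Lambda Y_n\,[1+O(\delta\lambda^n+Y_n)].
\]
For $\epsilon_0$ small enough, induction keeps $Y_n/(\Lambda^nY_0)$ in $[1/2,2]$, because the relative errors are bounded by geometric sums of size $O(\epsilon_0)$. Thus
\begin{equation}\label{Y}
|V_n|+|h|\asymp|h|\Lambda^n\qquad\text{while }\ \delta\lambda^n\le\epsilon_0\ \text{ and }\ |h|\Lambda^n\le\epsilon_0 .
\end{equation}

\emph{Upper bound.} Take $\delta=T|h|^\phi$, with $T$ a large constant and $|h|$ small. Choose $n$ with $\delta\lambda^n\in(\epsilon_0/\lambda,\epsilon_0]$. Then $X_n^0$ lies in a fixed compact part of the zero-field line below $J_q^*$. Hence $z^0_{n+k}<z_r^*-1$ for some $k$ independent of $T$ and $h$.

Also $|h|\Lambda^n\le(\epsilon_0/T)^{1/\phi}$. For $T$ large, (\ref{Y}) and continuity give $z_{n+k}<z_r^*$. By (\ref{gap}) and Theorem~\ref{T3}, the limit is $\fp P$. So $J_q^*-J_c<T|h|^\phi$.

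\emph{Lower bound.} First take $h=0$ and any $X\ge X^*$ with $X\ne X^*$ and $x\le y$. Apply Lemma~\ref{L2} along the segment from $X^*$ to $X$. It shows that the orbit of $X$ has $\Delta_k\to\infty$ and $z_k\ge z_q^*>z_r^*$. Its limit is therefore $\fp F$.

Now take $\delta=|h|^\phi/T$, and choose $n$ with $|h|\Lambda^n\in(\epsilon_0/\Lambda,\epsilon_0]$. Then $\delta\lambda^n\le\epsilon_0^\phi/T$. For $T$ large and $|h|$ small, (\ref{Y}) places $X^*+V_n$ in a fixed compact set of points of the kind just considered. The point $X_n$ is within $O(1/T)$ of this set. Convergence to $\fp F$ is an open condition in $(X,h)$, so the limit is $\fp F$ for $T$ large and $|h|$ small. So $J_q^*-J_c>|h|^\phi/T$.

\emph{The value of $\Lambda$.} What remains is a standard linearization. At the critical point, $M=vI+\mathbf 1\mathbf 1^{\mathsf T}$ and
\[
M^j=v^jI+E_j\mathbf 1\mathbf 1^{\mathsf T},\qquad E_j=\frac{(v+q)^j-v^j}{q}.
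\]
Let $\mathbf k=(q-1,-1,\dots,-1)$. A complement to the thermal direction is formed by the perturbations
\[
\delta M=\alpha\,\mathrm{diag}(\mathbf k)+\beta(\mathbf k\mathbf 1^{\mathsf T}+\mathbf 1\mathbf k^{\mathsf T}).
\]
Compute $\sum_{j=0}^{b-1}M^j\,\delta M\,M^{b-1-j}/E_b$, using $\mathbf 1\cdot\mathbf k=0$ and $\gamma=bv^{b-1}/E_b$. The result has the same form, with
\[
\tilde\alpha=\gamma\alpha,\qquad\tilde\beta=\beta+(1-\gamma)\alpha/q .
\]
Raising the entries to the power $p$ gives
\[
\beta'=p\tilde\beta,\qquad\alpha'+2\beta'=pR(\tilde\alpha+2\tilde\beta).
\]
The characteristic equation of $(\alpha,\beta)\mapsto(\alpha',\beta')$ is (\ref{Lam}). Since the Perron eigenvalue is not $\lambda$, it is the larger root of this equation. \hfill$\square$

\end{document}
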